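\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\kk}{{\bf k}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\rb}{\bar\rho}
\newcommand{\rt}{\tilde\rho}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Sha}{{\rm Sha}}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\epf}{\hfill$\square$\vskip1em}

\begin{document}

\title{Constructing pure rational lifts of arbitrary mod $p$ Galois representations}
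\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and sketch of proof of the main theorem}

Let $K$ be a number field. The $p$-adic representations of $G_K$ found in the cohomology of a smooth projective variety are potentially semistable above $p$. Their Frobenius polynomials at the good places have coefficients in a single number field, and roots that are Weil numbers of a single weight. Conjecturally, rationality and purity hold at the bad places too. We show in this paper that these local properties put no restriction whatever on the residual representation.

The first result of this kind is the Main Theorem of Khare, Larsen and Ramakrishna [KLR]. There $p\geq5$, and $\rb:G_\Q\to GL_2(\F_p)$ has image containing $SL_2(\F_p)$ (all of $GL_2(\F_5)$ if $p=5$) and determinant $\bar\epsilon^k$, where $\epsilon$ is the cyclotomic character and $1\leq k\leq p-1$. They produce a lift to $\Z_p$, possibly infinitely ramified, which is potentially semistable at $p$ and whose Frobenius polynomials at all but finitely many unramified primes lie in $\Z[X]$ and are pure of weight $k$. Pande [P] used their method to influence the distribution of the traces.

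Later work has mostly concerned the existence of lifts. Fakhruddin, Khare and Patrikis [FKP1], [FKP2] treat reductive groups, for large $p$ and under hypotheses on the image. Luo [L] has recently proved that every $\rb:G_K\to GL_n(\overline\F_p)$ has a finitely ramified lift to characteristic zero. These lifts are not claimed to be pure or rational, and in general they cannot be potentially semistable. Outside the setting of [KLR], purity and rationality of a lift are usually deduced from potential automorphy as in [BLGGT], which needs a totally real or CM field and an odd polarised representation.

We need some terminology. Frobenius elements are arithmetic, $q_v$ is the norm of a finite place $v$, and $\epsilon$ has Hodge--Tate weight $1$. A {\em Weil number of weight $i$} at $v$ is a number integral over $\Z[1/q_v]$ whose complex conjugates all have absolute value $q_v^{i/2}$. A $p$-adic representation of a decomposition group $G_v$, potentially semistable if $v|p$, has a Weil--Deligne representation. We call it {\em pure of weight $w$} if, for each $i$, the eigenvalues of a Frobenius lift on the $i$th graded piece of the monodromy filtration are Weil numbers of weight $w-i$. We call it {\em $E$-rational} if every element of the Weil group has characteristic polynomial in $E[X]$ on the Weil--Deligne representation.

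\vskip1em\noindent
{\bf Main Theorem } {\em Let $K$ be any number field, $p$ any prime, $n\geq2$, and $\rb:G_K\to GL_n(\overline\F_p)$ any continuous representation. Let $w\geq1$ and $h_1>\dots>h_n$ be integers with $\sum h_i=nw/2$, and let $\Phi(x)$ be any function tending to infinity. There are a finite extension $F/\Q_p$ with integers $\cO$ and residue field $\kk$, a number field $E\subset\overline\Q_p$, and a continuous lift $\rho:G_K\to GL_n(\cO)$ of $\rb$ such that:
\begin{enumerate}
\item the image of $\rho$ contains the kernel of $SL_n(\cO)\to SL_n(\kk)$;
\item at each $v|p$, $\rho$ is potentially semistable, with Hodge--Tate weights $h_1,\dots,h_n$ for every embedding of $K_v$;
\item $\rho$ is pure of weight $w$ at every finite place, including the ramified places and those above $p$;
\item at every unramified $v\nmid p$ the Frobenius polynomial lies in $\cO_E[X]$, and, unless $n=2$ and $w$ is even, $\rho$ is $E$-rational at every finite place;
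\item for large $x$, at most $\Phi(x)$ places of norm $\leq x$ ramify in $\rho$.
\end{enumerate}}

\noindent
Remark: The conditions $w\geq1$ and $\sum h_i=nw/2$ are necessary, the exception in 4 cannot be removed, and 5 cannot be improved to finite ramification. See subsection 2.4.
\vskip1em

In general the coefficient field has to be enlarged. In the situation of [KLR] it does not, and we obtain the conclusion of their theorem for every $p$ and every image. We can even treat all primes at once; [KLR] treats two primes with large images.

\begin{theorem}\label{gl2}
Let $w\geq1$, and let ${\mathcal P}$ be any set of primes, not containing $2$ if $w$ is even. For each $p\in{\mathcal P}$ let $\rb_p:G_\Q\to GL_2(\F_p)$ be any continuous representation with determinant $\bar\epsilon^w$. Then there are integers $a_r$, indexed by the primes $r$, with $|a_r|<2r^{w/2}$, and lifts $\rho_p:G_\Q\to GL_2(\Z_p)$ as follows. Each $\rho_p$ has open image, is potentially semistable at $p$, and ramifies at a set of density $0$. At all but finitely many of its unramified primes $r$ it has Frobenius polynomial $X^2-a_rX+r^w$.
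\end{theorem}

\noindent
{\bf Sketch of proof of Main Theorem:} As in [KLR], we carry along a representation mod $\pi^m$ together with characteristic zero local lifts at a growing finite set of places. To pass from $m$ to $m+1$ we must interpolate local cohomology classes by a global class which is completely controlled wherever it ramifies. If $\mu_p$ lies in the field cut out by the adjoint representation there are two obstacles, one linear and one quadratic. Proposition \ref{interp} shows that when both vanish, a bounded number of new places suffices. Its proof uses a two-prime argument, of the kind found in [KLR] and [NSW, Chapter IX], to prepare a stock of correcting classes in advance. Both obstacles disappear if certain cohomology groups have bounded exponent and we allow the last few digits of the representation to change (Proposition \ref{step}). This device comes from the relative deformation theory of [FKP1].

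To start the induction we take $\cO$ so ramified that the first digits live in characteristic $p$. There the embedding problem is split, and a form of Shafarevich's shrinking argument [NSW, Chapter IX] gives a deformation with large image (Proposition \ref{start}). The exponent is then bounded independently of $\cO$, provided Frobenius may vary at one place with diagonal inertia (Lemma \ref{rigid}). This route to characteristic zero, including shrinking by variables with values $0$ and $1$ and the use of diagonal inertia, is the one taken by Luo in [L], over the rings $W(\kk)[\zeta_{p^a}]$. Our local lifts are defined over a field that we do not control, so we need the bound along the cyclotomic tower of an arbitrary $p$-adic field. We prove these steps in full and use no result of [L].

Purity and rationality come from the choice of local lifts. At the auxiliary places we choose the Jordan type of inertia according to the parity of $w$. At the unramified places we build Weil polynomials over a CM field with prescribed congruences, which needs no self-duality of $\rb$ (Lemma \ref{poly}). At the remaining places we show that pure lifts with the required weights always exist (Proposition \ref{local}).

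\section{The main results}

\subsection{The toolbox}

We begin with some conventions. Throughout, $h=nw/2$.

\medskip\noindent
1) A set of places named $S$ or $\Sigma$ is finite and contains the places above $p$ and $\infty$. We write $\sigma_v\in G_v$ for a Frobenius lift and, if $v\nmid p$, $\tau_v$ for an element of inertia generating its pro-$p$ quotient. When a new place is introduced we are free to choose $G_v$, $\sigma_v$ and $\tau_v$. The field cut out by a list of representations is written $K(\cdots)$. Conjugation is {\em strict} if it is by a matrix with trivial reduction.

\medskip\noindent
2) Let $\cO$ be the integers of a finite extension $F/\Q_p$, with uniformiser $\pi$, residue field $\kk$ and $\ord(\pi)=1$. Put
$$\Gamma(b)=\ker\big(SL_n(\cO)\to SL_n(\cO/\pi^b)\big),\qquad A_j=\fsl_n(\cO/\pi^j),$$
and let $M_j$ be the quotient of ${\mathfrak{gl}}_n(\cO/\pi^j)$ by the scalars. For a finite $p$-primary Galois module $A$ put $A^*=\Hom(A,\mu_{p^\infty})$. The trace form gives $A_j^*\simeq M_j(1)$. If $j\leq m$, the obstruction to lifting from $\cO/\pi^m$ to $\cO/\pi^{m+j}$ with given determinant lies in $H^2(A_j)$, and two such lifts differ by a factor $1+\pi^mf$ with $f$ a cocycle in $A_j$.

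\medskip\noindent
3) Let $J$ be the nilpotent Jordan matrix whose blocks all have size $2$, if $w$ is odd (so $n$ is even) or $n=2$. Otherwise let $J=e_{12}+e_{23}$, where the $e_{il}$ are the matrix units. Put
$$\cC=\{x\,gJg^{-1}: x\in\cO,\ g\in GL_n(\cO)\}.$$
This set generates $\fsl_n(\cO)$ as a group. Indeed, for $n>2$, conjugating $J$ by $1+e_{13}$ in the first case and by $1+e_{12}$ in the second gives $J+e_{14}$ and $J+e_{13}$. So the span contains every $e_{li}$ with $l\neq i$, and its conjugate $e_{li}+e_{ii}-e_{ll}-e_{il}$.

\medskip\noindent
4) Let $q=q_v\equiv1$ mod $p^{b+2}$ with $b\geq1$, and take $q^{1/2}\equiv1$ mod $p^{b+1}$. Let $X$ be a $GL_n(\cO)$-conjugate of $J$ and let $0\neq x\in\pi\cO$. We define a representation of $G_v$, which we call {\em special}. Send $\tau_v$ to $1+xX$. On a Jordan block $\cO[X]/X^s$, let $\sigma_v$ act as $q^{(w+1-s)/2}$ times the algebra automorphism $X\mapsto qX+\binom q2xX^2$. The relation $\sigma_v\tau_v\sigma_v^{-1}=\tau_v^q$ holds since $X^3=0$, and $\sigma_v\mapsto1$ mod $p^b$. The eigenvalues of $\sigma_v$ on the block are $q^{(w+1-s)/2+i}$ for $0\leq i<s$. So a special representation has determinant $\epsilon^h$ and is pure of weight $w$. By the choice of $J$ it is $\Q$-rational, unless $n=2$ and $w$ is even.

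\begin{fact}\label{pt} {\rm (Poitou--Tate, [NSW, \S8.6])} Let $A$ be a finite $p$-primary $G_K$-module.

(a) The groups $\Sha^2(A)$ and $\Sha^1(A^*)$ of everywhere locally trivial classes are finite and naturally dual.

(b) Suppose $A$ is unramified outside $\Sigma$. For $v\in\Sigma$ let $z_v$ be an element and $\cL_v$ a subgroup of $H^1(G_v,A)$. There is a global class, unramified outside $\Sigma$ and restricting into each $z_v+\cL_v$, if and only if $\sum_{v\in\Sigma}\langle z_v,\phi\rangle_v=0$ for all $\phi\in H^1(G_K,A^*)$ unramified outside $\Sigma$ and orthogonal to each $\cL_v$.
\end{fact}

In the next two statements $N$ is a power of $p$, and $\Omega/K$ is a finite Galois extension with group $\Delta$, containing $\mu_N$ and unramified outside $S$.

\begin{lemma}\label{stock}
There are characters $\chi_1,\chi_2,\ldots:G_\Omega\to\Z/N$ and disjoint two-element sets $U_1,U_2,\dots$ of places outside $S$, split completely in $\Omega$, as follows. The character $\chi_l$ is totally ramified at one place above each $u\in U_l$. It is unramified at all other places, and locally trivial at all other places above $S\cup\bigcup_iU_i$.
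\end{lemma}
\pf Each $\chi_l$ will be the Kummer character of a product of two prime elements of $\Omega$ that are local $N$th powers above $S$. On pairs of such elements generating distinct primes, the $N$th power residue symbol $(\cdot/\cdot)$ is symmetric, by reciprocity. It is also $\Delta$-equivariant.

Suppose $\chi_i$ is constructed for $i<l$, and put $S'=S\cup\bigcup_{i<l}U_i$. Every ray class contains infinitely many primes of degree one. So we may choose successively prime elements $x_1,x_2,\dots$, lying over distinct completely split places outside $S'$, which are local $N$th powers above $S'$ and satisfy
$$x_ax_b\equiv1 \bmod \gamma x_a\qquad(a<b,\ 1\neq\gamma\in\Delta).$$
Put $s_a(\gamma)=(x_a/\gamma x_a)$ for $\gamma\neq1$. For $a<b$,
$$(x_a/\gamma x_b)=\gamma\big((x_b/\gamma^{-1}x_a)\big)=\gamma\big((x_a/\gamma^{-1}x_a)\big)^{-1}=s_a(\gamma)^{-1}.$$
Choose $a<b$ with $s_a=s_b$. Then $x_ax_b$ is a local $N$th power at $\gamma x_a$ and $\gamma x_b$ for all $\gamma\neq1$. Let $\chi_l$ be its Kummer character. By symmetry of the symbol, the earlier $\chi_i$ are trivial at all conjugates of $x_a$ and $x_b$.\epf

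For a $\Delta$-module $A$ killed by $N$ and $y\in A$, let $[\chi_l,y]\in H^1(G_K,A)$ be the corestriction of $g\mapsto\chi_l(g)y$. For $u\in U_l$ choose $G_u,\sigma_u,\tau_u$ with $\chi_l(\sigma_u)=0$ and $\chi_l(\tau_u)=1$. By the double coset formula, $[\chi_l,y]$ sends $\sigma_u$ to $0$ and $\tau_u$ to $y$. It is unramified outside $U_l$, and locally trivial on $S$ and on the other $U_i$.

\begin{prop}\label{interp}
Let $A',A$ be finite $\Delta$-modules killed by $N$, generated as groups by subsets $C',C$. Let $z_v\in H^1(G_v,A')$, $v\in S$, satisfy
\begin{equation}\label{linear}
\sum_{v\in S}\langle z_v,\phi\rangle_v=0\quad\mbox{for all }\phi\in H^1(\Delta,A'^*).
\end{equation}
Then there is $\kappa\in A'\otimes_\Z A'$ with the following property. Let $\varphi:A'\to A$ be equivariant with $\varphi(C')\subset C$, and suppose that every equivariant pairing $\varphi(A')\times A\to\mu_N$ kills $(\varphi\otimes\varphi)\kappa$. Then there are $f\in H^1(G_K,A)$ and a set $V$ of at most $|C'|+2|C|$ places outside $S$, split completely in $\Omega$, such that
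\begin{itemize}
\item $f$ is unramified outside $S\cup V$, and $f|_{G_v}=\varphi z_v$ for $v\in S$;
\item $f(\sigma_v)=0$ and $f(\tau_v)\in C$ for $v\in V$.
\end{itemize}
The norms of the places in $V$ may be required in advance to exceed any bound.
\end{prop}
\pf Write $C'=\{x_1,\dots,x_r\}$. Let $b$ run over the finitely many pairs $(\varphi_b,D_b)$, with $\varphi_b:A'\to A$ equivariant and $D_b=(D_{b,i})\in A^r$, such that every equivariant pairing $\varphi_b(A')\times A\to\mu_N$ kills $\sum_i\varphi_bx_i\otimes D_{b,i}$. Using distinct large indices $l(b,y)$ in Lemma \ref{stock}, put
$$f_b=\sum_{y\in C}[\chi_{l(b,y)},y],\qquad U(b)=\bigcup_{y\in C}U_{l(b,y)}.$$
Evaluating on inertia shows that $(f_b)_b:G_\Omega\to\prod_bA$ is surjective. Let $Y$ be the finite group of $\phi\in H^1(G_K,A'^*)$, unramified outside $S\cup\bigcup U(b)$, such that $\phi(\tau_u)$ kills $\ker\varphi_b$ for all $b$ and all $u\in U(b)$. Identify the group $\mu_N$ with $\frac1N\Z/\Z$. We claim that there are $g_1,\dots,g_r\in G_\Omega$ with
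\begin{equation}\label{system}
f_b(g_i)=-D_{b,i}\ \mbox{ for all }b,i,\qquad \sum_i\phi(g_i)(x_i)=-\sum_{v\in S}\langle z_v,\phi\rangle_v\ \mbox{ for all }\phi\in Y.
\end{equation}

The left sides form a homomorphism from $G_\Omega^r$ to a finite abelian group. So it suffices to show that a character killing its image also kills the right sides. Such a character consists of $\xi_{b,i}\in A^*$ and $\phi\in Y$ with
$$\phi(g)(x_i)=-\sum_b\xi_{b,i}(f_b(g))\qquad(g\in G_\Omega,\ 1\leq i\leq r).$$
The $x_i$ generate $A'$ and $(f_b)_b$ is surjective. Hence $\phi=\sum_b\theta_bf_b$ on $G_\Omega$, for equivariant maps $\theta_b:A\to A'^*$, and $\xi_{b,i}(y)=-\theta_b(y)(x_i)$. The class $\phi-\sum\theta_bf_b$ is inflated from $\Delta$ and the $f_b$ are trivial on $S$, so (\ref{linear}) gives $\sum_{v\in S}\langle z_v,\phi\rangle_v=0$. The value of the character on the right sides is therefore $\sum_b\sum_i\theta_b(D_{b,i})(x_i)$. The conditions on $\phi$ at $U(b)$ say that $\theta_b(y)$ kills $\ker\varphi_b$ for all $y\in C$. So $\theta_b$ defines an equivariant pairing on $\varphi_b(A')\times A$, and each inner sum is zero. This proves the claim.

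By Cebotarev's theorem choose distinct new places $v_i$ of large norm with $\sigma_{v_i}=g_i$ on the field cut out by $\Omega$, $Y$ and the $f_b$. Choose $\tau_{v_i}$ so that $\langle z,\phi\rangle_{v_i}=\phi(\sigma_{v_i})(z(\tau_{v_i}))$ for unramified $\phi$. We seek $f^0\in H^1(G_K,A')$ which restricts to $z_v$ for $v\in S$, is unramified outside $S\cup\{v_1,\dots,v_r\}$, and satisfies $f^0(\tau_{v_i})=x_i$ and $f^0(\sigma_u)\in\ker\varphi_b$ for $u\in U(b)$. The dual classes in Fact \ref{pt}(b) for this problem are exactly those in $Y$, so $f^0$ exists by (\ref{system}).

Put $\kappa=\sum x_i\otimes f^0(\sigma_{v_i})$. If $\varphi$ is as in the statement, then $b=(\varphi,(\varphi f^0(\sigma_{v_i}))_i)$ is one of our pairs. Take $f=\varphi f^0+f_b$ and $V=U(b)\cup\{v_1,\dots,v_r\}$. On $U(b)$ the class $\varphi f^0$ is locally trivial. At $v_i$ we have $f(\tau_{v_i})=\varphi x_i$, and $f(\sigma_{v_i})=0$ by (\ref{system}).\epf

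We turn to lifting. Let $\eta:G_K\to\cO^\times$ have finite order, and put $\psi=\eta\epsilon^h$ and $K_\infty=K(\eta,\mu_{p^\infty})$. For a representation $\rt$ put $\Delta(\rt)=\Gal(K_\infty(\rt)/K)$.

\begin{definition}\label{approx}
An {\em approximation of level $m$} consists of a representation $\rho_m:G_K\to GL_n(\cO/\pi^m)$ of determinant $\psi$, a set $S$ outside which $\rho_m$ and $\eta$ are unramified, and lifts $r_v:G_v\to GL_n(\cO)$ of $\rho_m|_{G_v}$ of determinant $\psi$ for $v\in S$. We call the $r_v$ its {\em models}.

We may declare {\em free} one finite place $v_0\in S$, $v_0\nmid p$, whose model is diagonal in some basis of $\cO^n$. Then $\cL\subset H^1(G_{v_0},A_j)$ denotes the group of unramified classes with diagonal values in that basis. If there is no free place, $\cL=0$.

Let $c\geq0$, $j=2c+1\leq d\leq s$ and $m\geq s+d-1$. The approximation is {\em $(c,d,s)$-stable} if the following hold.
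\begin{itemize}
\item[(S1)] For every lift $\rt$ of $\rho_m$ mod $\pi^s$ to a ring $\cO/\pi^{m'}$, $m'\geq s$, with determinant $\psi$, the classes in $H^1(\Delta(\rt),A_j^*)$ orthogonal to $\cL$ are killed by $\pi^c$.
\item[(S2)] Every additive $G_K$-equivariant map $A_d\to A_j^*$ kills $\pi^{d-j}A_d$.
\end{itemize}
\end{definition}

\begin{prop}\label{step}
Given a $(c,d,s)$-stable approximation of level $m$, there is one of level $m+1$ with $\rho_{m+1}\equiv\rho_m$ mod $\pi^{m+1-d}$. The old models are kept, up to conjugation by matrices $\equiv1$ mod $\pi^{m+1-d}$, except that at a free place Frobenius is first multiplied by a diagonal matrix of determinant $1$. At most $3|A_d|$ places are added to $S$. Their models are special, and their norms may be taken as large as we like.
\end{prop}
\pf Note that $m-2c\geq m+1-d\geq s\geq d\geq j$. The obstruction $o$ to lifting $\rho_m$ to $\cO/\pi^{m+j}$ lies in $\Sha^2(A_j)$, since local lifts exist everywhere. By Cebotarev's theorem $\Sha^1(A_j^*)\subset H^1(\Delta(\rho_m),A_j^*)$, so (S1) and Fact \ref{pt}(a) give $\pi^co=0$. As $1+\pi^mX=1+\pi^{m-c}(\pi^cX)$, the class $\pi^co$ is the obstruction to lifting $\rho_m$ mod $\pi^{m-c}$ to $\cO/\pi^{m-c+j}$. So there is such a lift $\rt$, with determinant $\psi$.

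Let $\Sigma\supset S$ contain the ramification of $\rt$, and choose temporary unramified models for $\rho_m$ on $\Sigma\setminus S$. For $v\in\Sigma$ we have $r_v\equiv(1+\pi^{m-c}y_v)\rt$ mod $\pi^{m-c+j}$, with $y_v$ a cocycle in $A_j$. Putting $z_v=\pi^cy_v$ we get
\begin{equation}\label{error}
r_v\equiv(1+\pi^{m+1-j}z_v)\rt \bmod \pi^{m+1}.
\end{equation}
Let $N=p^{m+3}$ and $\Omega=K(\rt,\eta,\mu_N)$. By (S1), the functional $\sum_{v\in\Sigma}\langle z_v,\cdot\rangle_v$ on $H^1(\Gal(\Omega/K),A_j^*)$ kills the classes orthogonal to $\cL$. It therefore equals $-\langle l,\cdot\rangle_{v_0}$ for some $l\in\cL$, and is zero if there is no free place. If there is one, replace $z_{v_0}$ by $z_{v_0}+l$, and multiply $r_{v_0}(\sigma_{v_0})$ by a diagonal matrix of determinant $1$ congruent to $1+\pi^{m+1-j}l(\sigma_{v_0})$ mod $\pi^{m+1}$. Now (\ref{linear}) holds for $\Sigma$, and (\ref{error}) is still true.

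Apply Proposition \ref{interp} to the injection $\varphi=\pi^{d-j}:A_j\to A_d$, with $C'$ and $C$ the images of $\cC$. By (S2), an equivariant pairing on $\varphi(A_j)\times A_d$ vanishes on $\varphi(A_j)\times\varphi(A_j)$, so the condition on $\kappa$ holds. With the resulting $f$ and $V$, put
$$\rho_{m+1}=(1+\pi^{m+1-d}f)\rt \bmod\pi^{m+1}.$$
At $v\in\Sigma$ this is conjugate to $r_v$ mod $\pi^{m+1}$ by a matrix $\equiv1$ mod $\pi^{m+1-d}$. In particular it is unramified on $\Sigma\setminus S$, and we drop these places. At $v\in V$ it sends $\sigma_v$ to $1$ and $\tau_v$ into $1+\pi\cC$. Also $\eta|_{G_v}=1$ and $q_v\equiv1$ mod $N$, so there is a special model. Finally (S1) and (S2) depend only on the reduction mod $\pi^s$ and on $\cL$, and these have not changed.\epf

The next three lemmas serve to check stability.

\begin{lemma}\label{central}
Suppose that for every $\rt$ as in {\rm (S1)} there is $g\in G_K$ with $\rt(g)$ scalar and $\ord(\epsilon(g)-1)\leq c$. If $s\geq d=3c+1$, then {\rm (S1)} and {\rm (S2)} hold with no free place.
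\end{lemma}
\pf The element $g$ is central in $\Delta(\rt)$, acts trivially on $A_d$, and acts by $\epsilon(g)$ on $A_j^*$. So $\epsilon(g)-1$ kills $H^1(\Delta(\rt),A_j^*)$ (Sah's lemma), and every equivariant map $A_d\to A_j^*$ kills $(\epsilon(g)-1)A_d\supset\pi^cA_d$.\epf

For a root $\alpha=\alpha_{il}$ write $e_\alpha=e_{il}$ and $u_\alpha(x)=1+xe_\alpha$. For $x,y\in\pi\cO$ and $z=1+xy$ we have
\begin{equation}\label{sl2}
u_\alpha(x)u_{-\alpha}(y)=u_{-\alpha}(y/z)\,\alpha^\vee(z)\,u_\alpha(x/z).
\end{equation}

\begin{lemma}\label{groups}
Let $b\geq1$.

(a) The commutator subgroup of $\Gamma(b)$ contains $\Gamma(6b+4)$.

(b) The coinvariants of $\Gamma(b)$ in $A_j$, and its invariants in $M_j$, are killed by $\pi^{2b+2}$.

(c) A closed subgroup $H\subset SL_n(\cO)$ with $H\Gamma(10)\supset\Gamma(1)$ contains $\Gamma(1)$.
\end{lemma}
\pf One of $z=1+\pi^b$, $z=1+\pi^{b+1}$ has $\ord(z^2-1)\leq2b+2$. Commutators with $\alpha^\vee(z)$ give $u_\alpha(\pi^{3b+2}\cO)$, and (a) follows from (\ref{sl2}) and the Gauss decomposition. The formulas
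$$(\alpha^\vee(z)-1)\,ye_\alpha=(z^2-1)ye_\alpha,\qquad (u_\alpha(x)-1)\,ye_{-\alpha}=xy(e_{ii}-e_{ll})-x^2ye_\alpha$$
give (b) for $A_j$, and $M_j$ is its dual. For (c), suppose $H\Gamma(m)\supset\Gamma(1)$ with $m\geq10$. Then $H\Gamma(m+1)$ contains the commutator subgroup of $\Gamma(1)$, hence $\Gamma(m)$, hence $\Gamma(1)$.\epf

A derivation $\partial$ of $\cO$ gives a cocycle $g\mapsto\partial(g)g^{-1}$, and the exponent of these classes grows with the ramification of $\cO$. The following lemma shows that one diagonal element is enough to exclude them, and that no other classes cause trouble. Compare [L, \S7].

\begin{lemma}\label{rigid}
Fix a finite Galois extension $F_0/\Q_p$. There is $c_1\geq1$ such that the following holds for all large $a$ and all $j$. Let $\zeta$ be a root of unity of order $p^a$, let $F=F_0(\zeta)$, and let $G$ be the group generated by $\Gamma(1)$ and $\delta={\rm diag}(\zeta,1,\dots,1)$. If $\phi:G\to M_j$ is a cocycle and the diagonal part of $\phi(\delta)$ is zero, then $\pi^{c_1}\phi$ is cohomologous to a cocycle vanishing on $\Gamma(c_1)$.
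\end{lemma}
\pf Call an element or ideal of $\cO$ {\em moderate} if its valuation $\ord$ is bounded in terms of $n$ and $F_0$ for large $a$. Thus $\zeta-1$ is moderate, while $\ord(p)\to\infty$. If $y\in\pi\cO$ is moderate and $l\neq0$ is a fixed integer, then $(1+y)^l-1$ is moderate, as one sees mod $p$.

The different of $\cO$ over $\cO_1=\Z_p[\zeta]$ is moderate. This is an estimate of Tate, and we recall the proof. A Galois extension of $\Q_p$ with group $H$ has different of $p$-adic valuation $\int_{-1}^\infty(1-|H^u|^{-1})du$, in the upper numbering. Let $u_0$ be a positive integer beyond the last break of $F_0/\Q_p$. The integrands for $F$ and $\Q_p(\zeta)$ agree for $u>u_0$, and otherwise differ by at most $p^{u_0-a}$. Since $\ord(p)\leq[F_0:\Q_p]p^a$, the estimate follows.

Write $\cO=\cO_1[\vartheta]$ and $z_0=1+(\zeta-1)\vartheta$, and let $P$ be the characteristic polynomial of $z_0^2$ over $\cO_1$. For $1\neq\gamma\in\Gal(F/\Q_p(\zeta))$ the element $z_0-\gamma z_0$ is moderate. So is $z_0+\gamma z_0=2z_0-(z_0-\gamma z_0)$, because $\ord(2)$ is zero or tends to infinity. Hence $P'(z_0^2)$ is moderate. Recall that $P'(z_0^2)\cO\subset\cO_1[z_0^2]$.

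We shall modify $\phi$ a bounded number of times, by multiplying it by a moderate element or by adding a coboundary. This preserves the hypothesis. We shall also shrink a moderate ideal $\fa\subset\pi\cO$ a bounded number of times. Write $M_j=M^0\oplus\bigoplus_\beta M^\beta$, where $M^0$ is the diagonal part and $\beta$ runs over the roots.

{\em Step 1.} Let $t_0$ be the value at $1+\pi$ of a fixed regular diagonal cocharacter of $SL_n$. All $\beta(t_0)-1$ are moderate, so we can arrange $\phi(t_0)\in M^0$. For diagonal $t\in G$ we get $(t_0-1)\phi(t)=(t-1)\phi(t_0)=0$. So we can arrange $\phi(t)\in M^0$ for all such $t$, and then $\phi(\delta)=0$. Put $\phi_\alpha(x)=\phi(u_\alpha(x))$. The relation $tu_\alpha(x)=u_\alpha(\alpha(t)x)t$ gives
\begin{equation}\label{torus}
\phi_\alpha(\alpha(t)x)=t\phi_\alpha(x)+\alpha(t)x\,d\alpha(\phi(t))\,e_\alpha,
\end{equation}
where $d\alpha_{il}:M^0\to\cO/\pi^j$ is the $i$th entry minus the $l$th.

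{\em Step 2.} Let $\alpha=\pm\alpha_{1l}$. We make the components of $\phi_\alpha$ of weight $\beta\neq\alpha$ vanish on $\fa$, in increasing order of $\langle\beta,\alpha^\vee\rangle$. Once the earlier ones vanish, the $\beta$-component $f$ is additive on $\fa$, and $f(\alpha(t)x)=\beta(t)f(x)$ by (\ref{torus}). There are three cases.
\begin{itemize}
\item If $\beta=0$, then $f$ vanishes on $(\alpha(t_0)-1)\fa$.
\item If $\beta\neq0,-\alpha$, evaluate at $1+\pi$ a cocharacter of $SL_n$ orthogonal to $\alpha$ but not to $\beta$. For this $t$, the moderate element $\beta(t)-1$ kills $f$.
\item If $\beta=-\alpha$, taking $t=\delta^{\pm1}$ gives $f(\zeta x)=\zeta^{-1}f(x)$. So $f$ commutes with $y=1+(\zeta-1)(\zeta^{-1}-1)$. Taking $t=\alpha^\vee(y)$ shows that the moderate element $y^4-1$ kills $f$.
\end{itemize}
We now have $\phi_\alpha(x)=D_\alpha(x)e_\alpha$ on $\fa$, with $D_\alpha$ additive. By (\ref{torus}) for $t=\delta$, it is $\cO_1$-linear.

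{\em Step 3.} Let $\alpha=\alpha_{1l}$ and $D=D_\alpha$. For $t=\alpha^\vee(z_0)$, equation (\ref{torus}) reads $D(z_0^2x)=z_0^2D(x)+xy_0$ with $y_0$ constant. Hence
$$D(Q(z_0^2)x)=Q(z_0^2)D(x)+Q'(z_0^2)xy_0\qquad(Q\in\cO_1[X]).$$
Taking $Q=P$ shows that a moderate element kills $y_0$, so we can arrange that $D$ is $\cO_1[z_0^2]$-linear. If $x_0$ generates $\fa$, then $x_0D(x)=xD(x_0)$ for $x\in P'(z_0^2)\fa$. So we can arrange that $D$ is multiplication by a constant. The $d\alpha_{1l}$ identify $M^0$ with $(\cO/\pi^j)^{n-1}$, so the coboundary of an element of $M^0$ cancels all $D_{\alpha_{1l}}$ at once. Now (\ref{torus}) shows that $\fa$ kills $\phi(t)$. So we can arrange that $\phi$ vanishes on diagonal elements.

{\em Step 4.} Apply $\phi$ to (\ref{sl2}), with $\alpha=\alpha_{1l}$ and $x,y\in\fa$. The $\alpha$-component gives $x^2D_{-\alpha}(y)=0$, so we can arrange $D_{-\alpha}=0$. The zeros of $\phi$ form a subgroup. It contains the diagonal elements and the $u_{\pm\alpha_{1l}}(\fa)$, hence every $u_\beta(\fa^2)$, hence the congruence subgroup of level $\fa^2$.\epf

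We next construct a first approximation in characteristic $p$. Let $\rb$ take values in $GL_n(\kk)$, let $N=p^a$ with $a\geq1$, and let $L/K$ be a finite Galois extension containing $K(\rb,\mu_N)$ and unramified outside $S$. Let $\bar\cC$ be the image of $\cC$ in $\fsl_n(\kk)$. A {\em labelled set} is a finite set $I$ with labels $Y_i\in\bar\cC\cup\{e_{11}\}$. Put $I_0=\{i:Y_i=e_{11}\}$ and $R_I=\kk[t_i:i\in I]/\fm^N$, where $\fm=(t_i)_{i\in I}$.

A {\em solution of order $\nu$} for $I$ consists of a character $\Theta$ of $G_K$ with values in the subgroup of $R_I^\times$ generated by the $1+t_i$, $i\in I_0$, a lift $\rho$ of $\rb$ to $R_I/\fm^\nu$ with determinant $\Theta\det\rb$, and a finite set $T$ of places outside $S$, split completely in $L$. We require $\rho$ and $\Theta$ to be unramified outside $S\cup T$, and:
\begin{itemize}
\item for $v\in S$, $\Theta|_{G_v}=1$ and $\rho|_{G_v}$ is strictly conjugate to $\rb|_{G_v}$;
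\item for $v\in T$, $\rho|_{G_v}$ is strictly conjugate to the reduction of the tame representation $\sigma_v\mapsto1$, $\tau_v\mapsto g_v$ over $R_I$, and $\Theta|_{G_v}$ is the determinant of the latter. Here $g_v=1+xX$ with $x\in\fm$ and $X\in\bar\cC$, or $g_v=1+t_ie_{11}$ with $i\in I_0$;
\item for each $i\in I$ there is $v\in T$ with $g_v=1+t_iY_i$.
\end{itemize}
The representation over $R_I$ exists because $g_v^N=1$ and $q_v\equiv1$ mod $N$.

\begin{prop}\label{start}
Every labelled set has a solution of order $N$.
\end{prop}
\pf For order $2$, apply Lemma \ref{stock} to $L$ and take
$$\rho=\Big(1+\sum_{i\in I}t_i[\chi_i,Y_i]\Big)\rb,\qquad\Theta=\prod_{i\in I_0}(1+t_i)^{[\chi_i,1]},$$
where the brackets have coefficients in ${\mathfrak{gl}}_n(\kk)$ and $\Z/N$ respectively.

Suppose that all labelled sets have solutions of order $\nu<N$. Given $I$, put $I'=I\times\{1,\dots,\ell\}$ with the inherited labels. For $x\in\F_p^\ell$ define $\varphi_x:R_{I'}\to R_I$ by $t_{(i,l)}\mapsto x_l^{p-1}t_i$. If $x\neq0$, it carries solutions to solutions. For each $y\in R_{I'}$, the element $\varphi_x(y)$ is a polynomial function of $x$ of degree at most $(p-1)N$. By the Chevalley--Warning theorem, a polynomial map on $\F_p^\ell$ vanishing at $0$ has a nonzero zero, once $\ell$ exceeds its degree times the $\F_p$-dimension of its target. We use this three times. Each step proves a statement for all $I$ by applying the preceding statement to $I'$ with $\ell$ large. Put $W_I=\fsl_n(\kk)\otimes_\kk\fm^\nu/\fm^{\nu+1}$.

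{\em Step 1: some solution of order $\nu$ has a lift $\rt$ mod $\fm^{\nu+1}$ with determinant $\Theta\det\rb$.} Local lifts exist everywhere, so the obstruction lies in the finite group $\Sha^2(W_I)$. If $o$ is the obstruction for a solution for $I'$, then $x\mapsto\varphi_xo\in\Sha^2(W_I)$ is polynomial of bounded degree and vanishes at $0$. Choose a nonzero zero.

Given such a lift, let $\Sigma\supset S\cup T$ contain its ramification. For $v\in\Sigma$ choose a cocycle $z_v$ in $W_I$ such that $(1+z_v)\rt|_{G_v}$ has the shape required at $v$: the same $g_v$ if $v\in T$, and unramified if $v\notin S\cup T$. Put $\Omega=L(\rt,\Theta)$.

{\em Step 2: these data can be chosen so that the $z_v$, $v\in\Sigma$, satisfy (\ref{linear}) for $\Omega$.} The group $\Gal(\Omega/K)$ is the image of
$$\Psi=(\rt,\Theta,\cdot|_L):G_K\to H_I=GL_n(R_I/\fm^{\nu+1})\times R_I^\times\times\Gal(L/K).$$
Take data for $I'$. Extend the local pairings linearly in the second variable from cocycles to all continuous $1$-cochains. For every map of sets $\phi:H_I\to W_I^*$ consider
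$$x\mapsto\sum_{v\in\Sigma}\langle\varphi_xz_v,\ \phi\circ\varphi_x\circ\Psi\rangle_v\in\F_p.$$
Any function on the finite set $H_I$ is polynomial in the $\F_p$-coordinates of the first two factors. So these maps are polynomial, and their number and degrees are bounded independently of $\ell$. They vanish at $0$. Choose a common nonzero zero $x$ and apply $\varphi_x$ to all the data. Every cocycle on the image of $\varphi_x\circ\Psi$ is the restriction of some $\phi$, so (\ref{linear}) holds.

{\em Step 3: there is a solution of order $\nu+1$.} Take data for $I'$ as in Step 2. Apply Proposition \ref{interp} with $A'=W_{I'}$ and $A=W_I$, the generating sets being the pure tensors with first factor in $\bar\cC$. The map $x\mapsto(\varphi_x\otimes\varphi_x)\kappa\in W_I\otimes_{\F_p}W_I$ is polynomial of bounded degree and vanishes at $0$. Choose a nonzero zero $x$, and let $f,V$ be given by the proposition for $\varphi_x$. Then $\varphi_x\Theta$, $(1+f)\varphi_x\rt$ and $T\cup V$ form a solution of order $\nu+1$, since $\rt$ and $\Theta$ are locally trivial on $V$.\epf

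It remains to supply pure models. By Krasner's lemma and weak approximation, $F$ contains a dense totally real number field. Adjoin to it the roots of unity of $F$ and an imaginary quadratic field in which $p$ splits. This gives a CM field $E_1\subset F$ whose distinguished place above $p$ is moved by complex conjugation. So the pairs $(x,\bar x)$, $x\in\cO_{E_1}$, are dense in $\cO\times\cO$. We write monic polynomials as $\sum_i(-1)^ia_iX^{n-i}$.

\begin{lemma}\label{poly}
Let $m\geq1$.

(a) There is $m'$ as follows. For $\bar g\in GL_n(\cO/\pi^m)$ and a lift $D\in\cO$ of $\det\bar g$, there are residue classes mod $\pi^{m'}$ such that every monic polynomial with $a_1,\dots,a_{n-1}$ in these classes and $a_n=D$ is the characteristic polynomial of a lift of $\bar g$.

(b) There is $B(m)$ as follows. If $q>B(m)$ is an integer prime to $p$, $\xi\in F$ is a root of unity and $\det\bar g\equiv\xi q^h$, then $\bar g$ has a lift of determinant $\xi q^h$ whose characteristic polynomial lies in $\cO_{E_1}[X]$ and has, in each complex embedding, all roots of absolute value $q^{w/2}$.
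\end{lemma}
\pf (a) The lifts of $\bar g$ of determinant $D$ are Zariski dense among the matrices of determinant $D$. So one of them has distinct eigenvalues, and there the characteristic polynomial map is a submersion. Thus the characteristic polynomials of the lifts of $\bar g$ contain a ball. The same ball serves for all nearby $D$, and we conclude by compactness.

(b) We impose $a_{n-i}=\xi q^{h-wi}\bar a_i$ for $0\leq i\leq n/2$. For $0<i<n/2$, the congruences in (a) become one congruence on $a_i$ and one on $\bar a_i$. For $i=n/2$ take $a_i=b+\xi\bar b$, with $b$ in the required class and $\bar b\equiv0$. So the $a_i$ with $0<i\leq n/2$ can be chosen in a finite subset of $\cO_{E_1}$ independent of $q$. In any complex embedding, the roots divided by $q^{w/2}$ are permuted by $z\mapsto1/\bar z$. For large $q$ there is exactly one of them close to each root of $X^n+(-1)^n\xi$. So each is fixed by $z\mapsto1/\bar z$.\epf

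\begin{lemma}\label{dense}
For any finite place $v$, the Weil numbers of weight $0$ at $v$ that lie in $F$ form a dense subgroup of $F^\times$.
\end{lemma}
\pf The inverse of such a number is its complex conjugate, so they form a group. Choose a dense totally real number field $E^+\subset F$ with at least two places above $p$, and let $z\in F^\times$, $z\neq\pm1$. By strong approximation there is $b\in\cO_{E^+}[1/q_v]$, close to $z+z^{-1}$ in $F$, with all real conjugates in $(-2,2)$. By Hensel's lemma $X^2-bX+1$ has a root in $F$ close to $z$.\epf

\begin{fact}\label{localfacts} Let $v$ be a finite place.

(a) If $v\nmid p$, the special fibre of the framed deformation ring of an $n$-dimensional mod $p$ representation of $G_v$ has dimension $n^2$ {\rm [Sh, Theorem 2.5]}.

(b) If $v|p$, the representations $G_v\to GL_n(\overline\F_p)$ are the $\overline\F_p$-points of an algebraic stack of finite type. Those with exactly one stable complete flag are Zariski dense. Those having a potentially semistable lift with given Hodge--Tate weights and inertial type form a closed set {\rm [EG, Proposition 4.8.10, Theorems 4.8.12 and 6.5.1]}.

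(c) If $v|p$ and $h_1>\dots>h_n$, an upper triangular representation whose diagonal characters are $\epsilon^{h_1},\dots,\epsilon^{h_n}$ on an open subgroup of inertia is potentially semistable {\rm [Ne, Proposition 1.28]}.

(d) The rigid generic fibre of a framed deformation ring of given inertial type (for $v|p$, potentially semistable with given Hodge--Tate weights) is smooth over the moduli stack of Weil--Deligne representations {\rm [Ki, Lemma 3.2.1 and Proposition 3.3.1], [BG, Proposition 3.3.2]}. So a Weil--Deligne representation close enough to that of one point comes from another point.
\end{fact}

A {\em Teichm\"uller character} is one of finite order prime to $p$.

\begin{prop}\label{local}
Let $v$ be finite, let $\bar r:G_v\to GL_n(\overline\F_p)$ be continuous, and let $\psi_0=\eta_0\epsilon^h$ lift $\det\bar r$, with $\eta_0$ of finite order and Teichm\"uller if $v|p$. Then $\bar r$ has a lift with determinant $\psi_0$ that is pure of weight $w$ and, if $v|p$, potentially semistable with the Hodge--Tate weights $h_1,\dots,h_n$ of the Main Theorem.
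\end{prop}
\pf We enlarge $\cO$ as needed, and at first ignore purity.

Let $v\nmid p$. Let $R$ be the framed deformation ring and $R_0$ its quotient with determinant $\psi_0$. Obstruction theory and the local Euler characteristic formula give $\dim R_0\geq n^2$. Twisting by the unramified character $\sigma_v\mapsto1+x$ defines a map $R/\pi\to(R_0/\pi)[[x]]$. It is finite, because on its closed fibre $(1+x)^n=1$ and the representation is determined by $x$. By Fact \ref{localfacts}(a), $\dim R_0/\pi\leq n^2-1$. Hence $R_0[1/p]\neq0$.

Let $v|p$, and suppose first that $\bar r$ has exactly one stable complete flag. We show by induction on $n$, for any $h_1>\dots>h_n$, that it has an upper triangular lift whose $i$th character is $\epsilon^{h_i}$ times a Teichm\"uller character times an unramified character. Let $U$ be such a lift of the subrepresentation of dimension $n-1$. Let $\xi$ be $\epsilon^{h_n}$ times a Teichm\"uller character, lifting the last character. Let $W$ be the twist of $U\otimes\xi^{-1}$ over $\cO[[x]]$ by $\sigma_v\mapsto1+x$. Its cohomology is computed, compatibly with base change, by a minimal complex $C^0\to C^1\stackrel\partial\to C^2$ of finite free modules. The reduction of $U$ has a unique irreducible quotient, so by local duality $C^2$ has rank at most $1$.

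Lift the extension class of $\bar r$ to $y\in C^1$. If $C^2=0$, specialise at $x=0$. Otherwise note that $H^2(W/\pi)$, the module of coinvariants of $(W/\pi)(-1)$, is finite. So $\partial\not\equiv0$ mod $\pi$, and after changing $y$ by an element of $xC^1$ we have $\partial y\not\equiv0$ mod $\pi$. As $\partial y$ is not a unit, Weierstrass preparation gives it a zero in the open unit disc. Specialising there gives the lift.

By Fact \ref{localfacts}(c) these lifts are potentially semistable. Their inertial types are sums of restrictions of Teichm\"uller characters of $G_v$, and so are finite in number. By Fact \ref{localfacts}(b), {\em every} $\bar r$ has a lift with weights $h_i$ and one of these types. Its determinant is $\psi_0$ times an unramified character with trivial reduction, which we remove by an unramified twist.

For purity, let $D$ be the Weil--Deligne representation of the lift found so far. Write its Frobenius semisimplification as $\bigoplus D_i$, where the $D_i$ are multiples of pairwise non-isomorphic indecomposables. For $z=(z_i)$ with $z_i\in\overline\Q_p^\times$, form $D_z$ from $D$ by composing Frobenius with the map that is $z_i$ on $D_i$. This map commutes with inertia and monodromy, so $D_z$ is a Weil--Deligne representation. On the graded space of the monodromy filtration, the unipotent part of Frobenius preserves the isotypic pieces of the primitive parts, and so preserves each ${\rm gr}\,D_i$. The eigenvalues there are thus multiplied by $z_i$. The eigenvalues of Frobenius on an irreducible representation of the Weil group differ by roots of unity. Hence $D_z$ is pure of weight $w$ when each $z_i$ lies in a certain coset of the Weil numbers of weight $0$.

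By Lemma \ref{dense} such $z$ exist arbitrarily near $1$, and by Fact \ref{localfacts}(d) we get a pure lift. Its determinant is $\psi_0$ times an unramified character, whose value is a Weil number of weight $0$ reducing to $1$. Twisting by a suitable $n$th root corrects the determinant and preserves purity.\epf

\subsection{Application I}

We now prove the Main Theorem.

\medskip\noindent
{\em The coefficients.} Let $\eta_0$ be the Teichm\"uller lift of $\bar\epsilon^{-h}\det\rb$. At each real place $v$, lift $\rb|_{G_v}$ to characteristic zero; for $p=2$ this is possible because an involution is conjugate to a permutation matrix. If $p$ is odd these lifts have determinant $\psi_0=\eta_0\epsilon^h$. If $p=2$ we make this true by multiplying $\eta_0$ by a quadratic character with suitable signs that is locally trivial above $2$.

Let $S$ consist of the places above $p$ and $\infty$ and those ramified in $\rb$ or $\eta_0$. Choose $r_v$ for finite $v\in S$ by Proposition \ref{local}. Let $F_0/\Q_p$ be a finite Galois extension over which $\eta_0$ and all the local lifts are defined. We assume that it contains the square roots of the elements of $\Z_p^\times$, and that its residue field contains the entries and eigenvalues of $\rb$. With $c_1$ as in Lemma \ref{rigid}, put
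$$c=3c_1+2,\quad j=2c+1,\quad d=3j+2,\quad s=6j+4,\quad m_0=s+d.$$
Let $F=F_0(\zeta)$, with $\zeta$ of order $N=p^a$. Take $a\geq3$ so large that Lemma \ref{rigid} applies, $N\geq m_0$, and $\pi^{m_0}$ divides a uniformiser of $F_0$. Then $\cO/\pi^{m_0}$ is a $\kk$-algebra, and every lift defined over $F_0$ reduces mod $\pi^{m_0}$ to the constant lift.

Fix $E_1$ and the bounds $B(m)$ of Lemma \ref{poly}, taken increasing to infinity. Add to $S$ the remaining places of norm at most $B(m_0)$. At such a place triangularise $\rb(\sigma_v)$, and lift it with diagonal entries equal to roots of unity times $q_v^{w/2}$, the last one chosen to give determinant $\psi_0(\sigma_v)$. This is an unramified pure lift $r_v$ over $F_0$ whose eigenvalues are algebraic integers.

\medskip\noindent
{\em The first approximation.} Apply Proposition \ref{start} with $L=K(\rb,\eta_0,\mu_N)$. Use one variable $t$ labelled $e_{11}$, and variables $t_{X,i}$ labelled $X$ for $X\in\bar\cC$ and $1\leq i\leq9$. Substituting $t\mapsto\zeta-1$ and $t_{X,i}\mapsto\pi^i$ gives $\rho_{m_0}$ over $\cO/\pi^{m_0}$. The element $1+t$ has order $N$ in $R_I$. Write $\Theta=(1+t)^\theta$ with $\theta:G_K\to\Z/N$, and put $\eta=\eta_0\zeta^\theta$. Then $\rho_{m_0}$ has determinant $\psi=\eta\epsilon^h$, and $\psi=\psi_0$ on $G_v$ for $v\in S$.

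Up to strict conjugation, $\rho_{m_0}$ has the following models. On $S$ we take the $r_v$. At $v\in T$ with $g_v=1+xX$, $X\in\bar\cC$, we take a special model. At the other $v\in T$ we take $\tau_v\mapsto\delta$, $\sigma_v\mapsto q_v^{w/2}$. Those at finite places are all pure of weight $w$. Declare one place $v_0$ of the last kind to be free, and conjugate $\rho_{m_0}$ and all the models strictly so that $r_{v_0}(\tau_{v_0})=\delta$.

\medskip\noindent
{\em It is $(c,d,s)$-stable.} Let $\rt$ be as in (S1). For $X\in\bar\cC$ and $1\leq i\leq9$, some inertia element in $G_{K_\infty}$ maps to $1+\pi^iX$ mod $\pi^{i+1}$. By Lemma \ref{groups}(c),
\begin{equation}\label{big}
\rt(G_{K_\infty})\mbox{ contains the image of }\Gamma(1).
\end{equation}
This uses only the reduction mod $\pi^{10}$. Describe elements of $\Delta(\rt)$ by their images under $(\rt,\eta,\epsilon)$. Then $\tau_{v_0}$ is $(\delta\gamma,\zeta,1)$ with $\gamma\in\Gamma(s)$. So $g\mapsto(g,\det g,1)$ maps the group $G$ of Lemma \ref{rigid} into $\Delta(\rt)$, and $A_j^*$ pulls back to $M_j$. The subgroup $\Gamma(j)$ acts trivially on $M_j$, so Lemma \ref{groups}(b) gives (S2).

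Let $\phi$ be a cocycle on $\Delta(\rt)$ orthogonal to $\cL$. The diagonal part of $A_j$ is a direct summand on which $G_{v_0}$ acts trivially. So by local duality the diagonal part of $\phi(\tau_{v_0})$ is zero. On $\Gamma(j)$ the cocycle is a homomorphism, so it vanishes on $\Gamma(s)$ by Lemma \ref{groups}(a), and $\phi(\delta)=\phi(\tau_{v_0})$. By Lemma \ref{rigid}, $\pi^{c_1}\phi$ is cohomologous to a cocycle vanishing on the image of $\Gamma(c_1)$. That image is normal in $\Delta(\rt)$, so the new cocycle has values in the invariants of $\Gamma(c_1)$. These are killed by $\pi^{2c_1+2}$, which proves (S1).

\medskip\noindent
{\em The induction.} Suppose we have a stable approximation of level $m$ with models at all places of norm at most $B(m)$. By Lemma \ref{poly}(b), give the remaining places of norm at most $B(m+1)$ unramified pure models with Frobenius polynomials in $\cO_{E_1}[X]$. Then apply Proposition \ref{step}, and repeat.

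Only the model at $v_0$ can lose purity, and we now arrange that it stops moving. Choose $g\in G_{K(\rb,\eta)}$ with $\epsilon(g)=y^n\neq1$ and $y\in1+p\Z_p$. For any $\rt$ as in (\ref{big}), $y^{-h}\rt(g)$ lies in the image of $\Gamma(1)$. So after multiplying $g$ by an element of $G_{K_\infty}$ we have $\rt(g)=y^h$. Put $c'=\ord(y^n-1)$, $d'=3c'+1$ and $s'=\max(d',10)$. By Lemma \ref{central}, once $m\geq s'+d'$ our approximation is $(c',d',s')$-stable with no free place. At such a level the diagonal entries of $r_{v_0}(\sigma_{v_0})$ are $q_{v_0}^{w/2}z_i$ with $\prod z_i=1$. By Lemma \ref{dense}, replace the $z_i$ by Weil numbers of weight $0$, congruent to them mod $\pi^m$ and with product $1$. Then continue the induction with no free place.

\medskip\noindent
{\em The limit.} The $\rho_m$ converge to a continuous lift $\rho$ of $\rb$, and (\ref{big}) gives assertion 1. Every place eventually has a model. The successive conjugating matrices tend to $1$, so $\rho|_{G_v}$ is conjugate to that model. This gives 2 and 3.

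All but finitely many models are special or come from Lemma \ref{poly}(b). A pure Weil--Deligne representation is rational over some number field, since its irreducible constituents are twists of finite image representations by unramified characters with algebraic values. Every unramified model at a place $v\nmid p$ has integral eigenvalues by construction. So 4 holds for a finite extension $E$ of $E_1$.

Finally, let $b$ bound both the size of the initial set $S\cup T$ and the number of special places added at any one step. Choose $x_m$ increasing to infinity with $\Phi(x)\geq b(m+1)$ for $x\geq x_m$. At level $m$ take the new special places of norm greater than $x_m$. This gives 5.\epf

\subsection{Application II}

We prove Theorem \ref{gl2}. Here $K=\Q$, $n=2$, $\cO=\Z_p$, $\eta=1$ and $\psi=\epsilon^w$. We first fix $p$, write $\rb=\rb_p$, and find a stable approximation lifting $\rb$, with no free place and with a potentially semistable model at $p$. Let $\langle\epsilon\rangle$ be $\epsilon$ divided by the Teichm\"uller lift of $\bar\epsilon$. Two constructions will be used.

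\medskip\noindent
1) Let $\bar r$ be an upper triangular representation over $\F_p$ of $G_\Q$ or of some $G_v$, and let $\bar\xi$ be the ratio of its diagonal characters. Let $\xi$ be the lift of $\bar\xi$ which is $\epsilon$ times a Teichm\"uller character. By Kummer theory over a cyclic extension of degree prime to $p$, the extension class lifts to $H^1(\Z_p(\xi))$, so $\bar r$ lifts to $\Z_p$. Over $\Q$ the lifted class can be taken finitely ramified and of infinite order, as the relevant eigenspace of the multiplicative group has infinite rank. If $w$ is odd and $\det\bar r=\bar\epsilon^w$, take the second diagonal character to be $\epsilon^{(w-1)/2}$ times a Teichm\"uller character. The lift then has determinant $\epsilon^w$ and is potentially semistable at $p$.

\medskip\noindent
2) Given an approximation of level $2b$ with $b\geq2$, apply Lemma \ref{stock} to $\Q(\rho_{2b},\mu_{p^{2b+2}})$. Multiply $\rho_{2b}$ by $1+p^b\sum_y[\chi_y,y]$, where $y$ runs over the image of $\cC$ in $A_b$. The old models are kept up to conjugacy, and the new places have special models. We call this {\em enlarging} the approximation. Since $\Gamma(b+1)$ is the Frattini subgroup of $\Gamma(b)$, every lift of determinant $\psi$ of the new representation mod $p^{b+1}$ maps $G_{K_\infty}$ onto a group containing the image of $\Gamma(b)$.

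\medskip\noindent
{\em Case A: $p\geq5$, and $\mu_p$ is not contained in the field cut out by the projectivisation of $\rb$.} The same is then true of every finite level lift, since the new field is a $p$-extension of the old one. By Lemma \ref{central}, every approximation lifting $\rb$ is $(0,1,1)$-stable. We need models for $\rb$. The group $\rb(G_v)$ is solvable, so it has order prime to $p$ or is conjugate to an upper triangular group. In both cases $\rb|_{G_v}$ lifts to $\Z_p$. For $v\neq p$ we correct the determinant by twisting by a square root. For $v=p$ there are three cases.
\begin{itemize}
\item $\rb|_{G_p}$ is reducible. For odd $w$ use 1). For even $w$ the character $\bar\xi$ is a square, so it is not $\bar\epsilon$ and $H^2(G_p,\F_p(\bar\xi))=0$. So there is a triangular lift whose characters are $\epsilon^{w/2+1}$ and $\epsilon^{w/2-1}$ times Teichm\"uller characters.
\item It is irreducible and $w$ is even. Twist the lift with image of order prime to $p$ by $\langle\epsilon\rangle^{w/2}$.
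\item It is irreducible and $w$ is odd. The determinant on inertia is not a square, so inertia is not scalar and acts by characters of level $2$. Thus $\rb|_{G_p}$ is a semilinear action on $\F_{p^2}$, given by a cocycle in $\F_{p^2}^\times$. Project the Lubin--Tate character of $\Q_{p^2}$ for the uniformiser $p$ to $1+p\Z_{p^2}$. It is Galois-equivariant, so it extends to a cocycle $\lambda$ on $G_p$, whose norm is $\langle\epsilon\rangle$. The Teichm\"uller lift of our cocycle, times $\lambda^w$, defines a lift on $\Z_{p^2}$.
\end{itemize}
These lifts are potentially semistable with determinant $\epsilon^w$. Pass to level $4$ by Proposition \ref{step}, and enlarge.

\medskip\noindent
{\em Case B: all other $\rb$.} We claim that there is a finitely ramified lift $\rho^0$ to $\Z_p$, with determinant $\epsilon^w$ and potentially semistable at $p$, such that
\begin{equation}\label{vanish}
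H^1(\cG,W(1))=0=\Hom_\cG(W,W(1)),\quad\mbox{where }\cG=\Delta(\rho^0),\ W=\fsl_2(\Q_p).
\end{equation}

If $p\leq3$ and $w$ is odd, $\rb$ is the $p$-torsion of an elliptic curve over $\Q$. For $p=2$ use a cubic with the given Galois action on its roots. For $p=3$ the twist of $X(3)$ has genus $0$ and Hodge bundle of degree $1$, so it is ${\mathbb P}^1$. Twist the Tate module by $\langle\epsilon\rangle^{(w-1)/2}$. If $p=3$ and $w$ is even, use the splitting of $SL_2(\Z_3)\to SL_2(\F_3)$ and twist by $\langle\epsilon\rangle^{w/2}$. In these cases some $g$ has $\rho^0(g)$ scalar and $\epsilon(g)\neq1$; for elliptic curves this follows from [Se] and the theory of complex multiplication. Then (\ref{vanish}) follows as in Lemma \ref{central}.

If $p\geq5$, the projective image has a cyclic quotient of order $p-1$. By Dickson's classification, $\rb$ is triangular and $\bar\xi$ has order $p-1$. So $\bar\xi$ is not a square and $w$ is odd. Take $\rho^0$ from 1). Then $\cG$ has a normal subgroup $Z\simeq\Z_p$ of unipotent elements, with abelian quotient. That quotient acts on the lines $H^0(Z,W(1))$ and $H^1(Z,W(1))$ by the nontrivial characters $\xi\epsilon$ and $\xi^{-2}\epsilon$, so $H^1(\cG,W(1))=0$. Every nonzero submodule of $W(1)$ contains the character $\xi\epsilon$, which is not a constituent of $W$. This proves the claim.

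The cohomology of a compact $p$-adic Lie group with coefficients in a lattice is finitely generated. So (\ref{vanish}) gives $c_0$ such that $p^{c_0}$ kills $H^1(\cG,A_j^*)$ and $\Hom_\cG(\fsl_2(\Z_p),A_j^*)$ for all $j$. Put $c=2c_0$, $j=2c+1$, $d=j+c_0$ and $b=\max(d,2)$. Enlarge the approximation $\rho^0$ mod $p^{2b}$, whose models are the $\rho^0|_{G_v}$.

The result is $(c,d,b+1)$-stable. Indeed (S2) holds by the choice of $c_0$. In (S1), the image of $\Gamma(b)$ is normal in $\Delta(\rt)$, and the quotient is a quotient of $\cG$. Moreover $\Gamma(b)$ acts trivially on $A_j^*$, and a homomorphism $\Gamma(b)\to A_j^*$ factors through $\Gamma(b)/\Gamma(b+j)\simeq A_j$. So inflation and restriction give (S1).

\medskip\noindent
{\em The traces.} Enumerate ${\mathcal P}$. At stage $i$ we work with the approximations for its first $i$ primes (or all of them, if there are fewer), and we raise the level of each by one. Thus the levels at every stage are known in advance. By Lemma \ref{poly}(a) and the Chinese remainder theorem there is a modulus $N_i$, depending only on these levels, with the following property. For each prime $r$ there is a class mod $N_i$ whose members are traces of unramified models at $r$, simultaneously for all those approximations that do not yet have a model at $r$.

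Choose $B_i\geq N_i^2$ increasing to infinity, and put $a_r=0$ for $r\leq B_1$. At stage $i$, for each prime $r$ with $B_i<r\leq B_{i+1}$, choose $a_r$ in this class with $|a_r|\leq N_i<r^{w/2}$, and add the corresponding models. Then apply Proposition \ref{step} to each of the approximations.

In the limit we obtain lifts $\rho_p$. Their images are open, since they contain some $\Gamma(b)$ and have open determinant. As in Application I, taking the special primes large makes each ramified set have density $0$. If $p$ is the $i$th prime of ${\mathcal P}$, every $r>B_i$ outside its initial set is either special for $\rho_p$, and so ramified, or has trace $a_r$.\epf

\subsection{Some remarks}

\noindent
1) Calegari [C] gives a surjection $G_\Q\to SL_2(\F_{11})$ with no finitely ramified lift that is potentially semistable at $11$. For this $\rb$, any lift satisfying assertion 2 of the Main Theorem is infinitely ramified. So assertion 5 is best possible.

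\medskip\noindent
2) By class field theory, assertion 2 forces $\epsilon^{-\sum h_i}\det\rho$ to have finite order. So purity forces $\sum h_i=nw/2$. If $w\leq0$, integrality and Kronecker's theorem leave only finitely many possible Frobenius polynomials over $E$, which contradicts assertion 1.

\medskip\noindent
3) Let $K=\Q$, $n=2$ and $w$ be even. At all but finitely many ramified primes $q$ inertia is unipotent [KR]. The Frobenius eigenvalues there are $\alpha$ and $q\alpha$ with $\alpha^2=\xi q^{w-1}$, where $\xi$ lies in a finite set of roots of unity. Rationality at $q$ gives $\sqrt q\in E(\sqrt\xi)$, which holds for only finitely many $q$. In view of 1), the exception in assertion 4 is needed.

\medskip\noindent
4) Scavia [Sc] gives, for each odd $p$, a representation of $G_\Q$ over $\F_p$ with no lift to $\Z/p^2\Z$. So the coefficients $\Z_p$ of Theorem \ref{gl2} cannot be kept in the Main Theorem. We have not determined the smallest possible $F$ and $E$, and we do not claim that $\rho$ belongs to a strictly compatible system.

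\section*{References}

\noindent [BG] Bellovin, R., Gee, T., {\it $G$-valued local deformation rings and global lifts}, Algebra Number Theory 13 (2019), 333--378.

\medskip\noindent [BLGGT] Barnet-Lamb, T., Gee, T., Geraghty, D., Taylor, R., {\it Potential automorphy and change of weight}, Ann. of Math. 179 (2014), 501--609.

\medskip\noindent [C] Calegari, F., {\it Even Galois representations and the Fontaine--Mazur conjecture II}, J. Amer. Math. Soc. 25 (2012), 533--554.

\medskip\noindent [EG] Emerton, M., Gee, T., {\it Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Studies 215, 2023.

\medskip\noindent [FKP1] Fakhruddin, N., Khare, C., Patrikis, S., {\it Relative deformation theory, relative Selmer groups, and lifting irreducible Galois representations}, Duke Math. J. 170 (2021), 3505--3599.

\medskip\noindent [FKP2] Fakhruddin, N., Khare, C., Patrikis, S., {\it Lifting and automorphy of reducible mod $p$ Galois representations over global fields}, Invent. Math. 228 (2022), 415--492.

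\medskip\noindent [Ki] Kisin, M., {\it Potentially semi-stable deformation rings}, J. Amer. Math. Soc. 21 (2008), 513--546.

\medskip\noindent [KLR] Khare, C., Larsen, M., Ramakrishna, R., {\it Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. 127 (2005), 709--734.

\medskip\noindent [KR] Khare, C., Rajan, C. S., {\it The density of ramified primes in semisimple $p$-adic Galois representations}, Int. Math. Res. Not. (2001), no. 12, 601--607.

\medskip\noindent [L] Luo, Y., {\it Lifting mod $p$ Galois representations over global fields}, arXiv:2612.44356.

\medskip\noindent [Ne] Nekov\'a\v r, J., {\it On $p$-adic height pairings}, S\'eminaire de Th\'eorie des Nombres, Paris 1990--91, Progr. Math. 108 (1993), 127--202.

\medskip\noindent [NSW] Neukirch, J., Schmidt, A., Wingberg, K., {\it Cohomology of number fields}, second edition, Springer, 2008.

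\medskip\noindent [P] Pande, A., {\it Deformations of Galois representations and the theorems of Sato--Tate, Lang--Trotter and others}, arXiv:0908.1752.

\medskip\noindent [Sc] Scavia, F., {\it The lifting problem for Galois representations of global fields}, arXiv:2611.17255.

\medskip\noindent [Se] Serre, J-P., {\it Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\medskip\noindent [Sh] Shotton, J., {\it The Breuil--M\'ezard conjecture when $l\neq p$}, Duke Math. J. 167 (2018), 603--678.

\end{document}
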